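\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\hn}{\widehat{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Singularities of symplectic curvature flow]{Scalar curvature and singularities of symplectic curvature flow in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

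\begin{abstract}
We prove two extension theorems for symplectic curvature flow on closed four-manifolds. The first says that the flow continues for as long as its scalar curvature, Riemannian or Hermitian, stays bounded. The second applies, among other cases, when $c_1$ is a multiple of the symplectic class or the manifold is aspherical. It says that the flow reaches the cohomological time conjectured by Streets and Tian provided the Hermitian scalar curvature stays bounded below or the Nijenhuis tensor stays bounded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\Omega,J)$ be a closed almost-K\"ahler manifold with metric $g$, Nijenhuis tensor $N$ and Chern-Ricci form $\rho\in2\pi c_1$. The symplectic curvature flow of Streets--Tian \cite{ST} is
\begin{equation}\label{eq:flow}
\tfrac{\partial}{\partial t}\Omega=-2\rho,\qquad
\tfrac{\partial}{\partial t}g=-2\rho^{1,1}-2\,\Ric^{2,0+0,2}.
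\end{equation}
It was designed to carry the methods of K\"ahler-Ricci flow, which is the case $N=0$, into symplectic topology. For that purpose one must know why singularities form. The symplectic class moves along the line $[\Omega_t]=[\Omega_0]-4\pi t\,c_1$, and we use this formula to define $[\Omega_t]$ for every $t$.

\begin{definition}
The \emph{singular time} $T$ is the maximal existence time of the smooth solution of (\ref{eq:flow}). The \emph{cohomological time} $T^*$ is the supremum of those $t$ such that $[\Omega_{t'}]$ contains a symplectic form for all $t'\in[0,t]$.
\end{definition}

Streets and Tian conjectured that $T=T^*$, as is true for K\"ahler initial data by a theorem of Tian--Zhang \cite{TZ}. They proved that the Riemann tensor is unbounded if $T<\infty$, and in dimension four Kelleher \cite{Kel} proved the same for the full Chern curvature.

Ball \cite{Ball} showed that complete four-dimensional static solutions are K\"ahler-Einstein. This leaves the Ricci-flat K\"ahler ALE spaces as candidate singularity models. The spheres in such a bubble may be Lagrangian, so its collapse need not be visible either in $[\Omega_t]$ or in the scalar curvature.

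\subsection{Results}
From now on $X$ is closed, connected and four-dimensional. Let $s$ be the Riemannian scalar curvature and $S=2\langle\rho,\Omega\rangle$ the Hermitian scalar curvature, so that $s\le S$. Our first main result replaces the full curvature tensor by a scalar in the extension criterion.

\begin{thm}\label{thm:A}
If $T<\infty$, then $\inf S=-\infty$ or $\sup s=+\infty$ on $X\times[0,T)$. In particular, both $s$ and $S$ are unbounded.
\end{thm}

For K\"ahler-Ricci flow this is due to Z.~Zhang \cite{ZZ}, whose proof uses the Monge-Amp\`ere equation. For four-dimensional Ricci flow it is the main result of the recent preprint \cite{OAI}. We use neither result. Our second main result needs no upper bound on any curvature.

\begin{thm}\label{thm:B}
Suppose that $T<\infty$ and that $c_1$ agrees on $\pi_2(X)$ with a real multiple of $[\Omega_T]$. Then
\begin{equation}\label{eq:blowup}
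\liminf_{t\to T}\,(T-t)\min_XS\le-\tfrac16
\qquad\text{and}\qquad
\int_0^T\max_X|N|^2\,dt=\infty.
\end{equation}
\end{thm}

\begin{cor}\label{cor:C}
Suppose that $c_1\in\R[\Omega_0]$, or that $c_1$ vanishes on $\pi_2(X)$, or that $X$ is an $S^2$-bundle over an oriented surface of positive genus. If $S$ is bounded below, or $N$ is bounded, on bounded subintervals of $[0,T)$, then $T=T^*$.
\end{cor}

The corollary covers all symplectic Calabi-Yau, monotone and aspherical four-manifolds. On these it reduces the conjecture to a lower bound for scalar curvature. For Ricci flow such a bound follows from the maximum principle, but here the evolution of $S$ contains second derivatives of $N$. We do not prove the bound in general, so the conjecture itself is not settled. In \S\ref{sect:example} we give an infinite-dimensional family of non-K\"ahler initial data for which the hypothesis on $N$ can be verified.

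There are three steps. In \S\ref{sect:N} we bound $N$, using a corrected form of Perelman's entropy and a 1-form which stands in for the Ricci potential. In \S\ref{sect:plus} we bound the self-dual part of the curvature by the logarithm of the full curvature. In \S\ref{sect:periods} we follow a sphere in an ALE bubble backwards in time, and show that its periods change too slowly for the bubble to collapse.

The closest precedent is the extension theorem of Fine--Yao \cite{FY} for hypersymplectic flow, which also ends with a holomorphic sphere in an ALE space. In their setting all three self-dual forms are closed, so the periods are topological. Here only one is closed, and the other two are not globally defined. That self-dual curvature governs the size of a hyperk\"ahler bubble is familiar from gluing constructions for Ricci flow \cite{DO}.

\section{Structure equations}

Let $\eta_1,\eta_2$ be a unitary coframe, so that $\Omega=\frac i2\eta_i\wedge\bar\eta_i$ and $g=\eta_i\cdot\bar\eta_i$, with summation over repeated indices. The forms $\Psi=\eta_1\wedge\eta_2$ make up a circle bundle $\cL\to X$. Our conventions give $|\eta_1|^2=|\Omega|^2=2$ and $\Psi\wedge\bar\Psi=2\Omega^2=4\,dV$.

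\subsection{The first structure equation}
The Levi-Civita connection of $\Lambda^+$ has the form
\begin{equation}\label{eq:first}
\nabla\Psi=i\alpha\otimes\Psi+\nu\otimes\Omega,\qquad \nabla\Omega=-\Re(\bar\nu\otimes\Psi).
\end{equation}
Here $\alpha$ is the Chern connection form on $\cL$, and $d\alpha=\rho$. The condition $d\Omega=0$ says that $\nu$ has type $(0,1)$. The function $n=\frac12|\nu|^2$ is a constant multiple of $|N|^2$. On quantities which transform like $\Psi$, such as $\nu$, we use $\hn=\nabla-i\alpha$ and $D=d-i\alpha$. Thus $D\Psi=\nu\wedge\Omega$ and $D^2=-i\rho$.

Components at a point will always refer to a coframe in which $\nu=\sqrt n\,\bar\eta_1$. Differentiating $\nu\wedge\bar\Psi=0$ shows that
\begin{equation*}
\hn\nu=(p_{ij}\eta_i+q_{ij}\bar\eta_i)\otimes\bar\eta_j+\tfrac i2n\,\eta_1\otimes\eta_2
\end{equation*}
for some complex matrices $p,q$. Set $b=p_{11}+p_{22}$ and $H=q_{12}-q_{21}$. Then
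\begin{equation}\label{eq:Dnu}
D\nu=p_{ij}\,\eta_i\wedge\bar\eta_j+H\bar\Psi+\tfrac i2n\Psi,\qquad
G:=|\hn\nu|^2=4|p|^2+4|q|^2+n^2.
\end{equation}

For $v\in\C^2$ write $[v]=2\sqrt n\,\Re(v_i\eta_i)$. With $v\cdot v'$ the real inner product on $\C^2$, we have $\langle[v],[v']\rangle=4n\,v\cdot v'$ and
\begin{equation*}
*[v]=\sqrt n\,\Re(v_1\,\eta_1\wedge\eta_2\wedge\bar\eta_2+v_2\,\eta_2\wedge\eta_1\wedge\bar\eta_1).
\end{equation*}
Two vectors will recur:
\begin{equation*}
u=(p_{11}+\bar q_{11},\ p_{21}+\bar q_{21}),\qquad w=(b,-\bar H).
\end{equation*}
The first satisfies $dn=[u]$. Applying the inequality $|x+y|^2+|x+z|^2+|y-z|^2\le3(|x|^2+|y|^2+|z|^2)$ to each component gives
\begin{equation}\label{eq:kato}
|p|^2+|q|^2\ge\tfrac23\left(|u|^2-u\cdot w+|w|^2\right).
\end{equation}

\subsection{The curvature of $g$}
Let $\cR$ be the curvature operator and $\cR_+=W^++s/12$ its block on $\Lambda^+$. Differentiating (\ref{eq:first}) gives
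\begin{equation}\label{eq:curv}
\cR(\Omega)=\rho+\tfrac i2\bar\nu\wedge\nu,\qquad \cR(\Psi)=iD\nu.
\end{equation}
The operator $\cR_+$ is symmetric with trace $s/4$, and the anti-self-dual part of $\cR(\Omega)$ corresponds to the trace-free part of $\Ric^{1,1}$. Hence
\begin{equation}\label{eq:ric}
\rho^+=\tfrac S4\Omega+\Re(b\bar\Psi),\qquad s=S-2n,\qquad \Ric^{1,1}=\rho^{1,1}-n\,\eta_2\cdot\bar\eta_2.
\end{equation}
In particular $S,n,b,H$ are linear combinations of the entries of $\cR_+$, and
\begin{equation}\label{eq:compare}
|\cR_+|^2+|\Ric|^2\le C(|\rho|^2+G),\qquad |\rho|^2\le C(|\Ric|^2+G).
\end{equation}
Let $\rho_1$ and $\rho_2$ be the coefficients of $\frac i2\eta_1\wedge\bar\eta_1$ and $\frac i2\eta_2\wedge\bar\eta_2$ in $\rho$. Then $S=2(\rho_1+\rho_2)$.

\subsection{Symplectic curvature flow}
By (\ref{eq:ric}), the flow satisfies $\partial_t\,dV=-S\,dV$ and
\begin{equation}\label{eq:Q}
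\dot g=-2\,\Ric+Q,\qquad Q=-2n\,\eta_2\cdot\bar\eta_2=2\nu\cdot\bar\nu-2ng.
\end{equation}
Note that $|Q|^2=8n^2$ and $|\nabla Q|\le C\sqrt{nG}$. We identify the bundles $\cL$ at different times by requiring the $\Psi$-component of $\dot\Psi$ to be real. Write $\Box=\partial_t-\Delta$.

\begin{lem}\label{lem:evol}
Let $\Xi=-(\frac S2+n)\Psi+2iH\bar\Psi+4b\,\Omega$. Along the flow,
\begin{align}
\dot\Psi&=-2iD\nu+\Xi,\label{eq:Psidot}\\
\dot\alpha&=-d^*\rho+V,\label{eq:alphadot}\\
\dot n&=2\dv[w]-8|w|^2-2n^2-2n\rho_2,\label{eq:ndiv}\\
\Box n&=-G-4n\rho_1,\label{eq:nheat}
\end{align}
where $V$ is a universal real-bilinear expression in $\nu$ and $\hn\nu$. Moreover, $\nu$ solves a homogeneous linear system with principal part $\Box$, whose coefficients are polynomials in $J$, $\nabla J$, $\nabla^2J$ and $\Rm$.
\end{lem}

\begin{proof}
The self-dual part of (\ref{eq:Psidot}) follows by differentiating $\Psi^2=0$, $\Psi\wedge\Omega=0$ and $\Psi\wedge\bar\Psi=4\,dV$. The anti-self-dual part of $\dot\Psi$ depends only on $\dot g^{2,0+0,2}$. It is therefore $-2\cR(\Psi)^-$, as it is for Ricci flow. This proves (\ref{eq:Psidot}).

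Differentiate $D\Psi=\nu\wedge\Omega$ in time. The two terms $-2\rho\wedge\nu$ cancel, leaving
\begin{equation}\label{eq:master}
i\dot\alpha\wedge\Psi+\dot\nu\wedge\Omega=D\Xi.
\end{equation}
From $\nu\wedge\bar\Psi=0$ we see that $\dot\nu^{1,0}$ is bilinear in $\nu$ and $\bar p$. Since $\bar\partial\nu=H\bar\Psi$ and $\bar\partial^*\nu=-2b$, the $(1,2)$-part of (\ref{eq:master}) is
\begin{equation*}
\dot\nu^{0,1}=-2(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)\nu-(\tfrac S2+n)\nu.
\end{equation*}
This gives the last assertion. Modulo terms bilinear in $\nu$ and $\hn\nu$, the $(2,1)$-part is
\begin{equation*}
i\dot\alpha\wedge\Psi\equiv-\tfrac12dS\wedge\Psi+4(Db)^{1,0}\wedge\Omega.
\end{equation*}
By (\ref{eq:ric}), the real 1-form $-d^*\rho=2*d\rho^+$ satisfies the same congruence as $\dot\alpha$. This proves (\ref{eq:alphadot}).

Next, $n\,dV=\frac i2\bar\nu\wedge\nu\wedge\Omega$ and $\bar\nu\wedge\Psi=0$, so (\ref{eq:master}) gives
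\begin{equation*}
(\dot n-Sn+2n\rho_2)\,dV=\Re(i\bar\nu\wedge D\Xi)=\Re(i\,\overline{D\nu}\wedge\Xi)-d\Re(i\bar\nu\wedge\Xi).
\end{equation*}
By (\ref{eq:Dnu}), the first term on the right is $-(Sn+2n^2+8|w|^2)\,dV$. Also $-\Re(i\bar\nu\wedge\Xi)=2*[w]$, so $[w]$ is a smooth 1-form and (\ref{eq:ndiv}) holds.

Finally, define 1-forms by $*V_1=\Re(\bar\nu\wedge D\nu)$ and $V_2=\Re(\bar\nu\tr\hn\nu-\hn_{\bar\nu}\nu)$. In components,
\begin{equation*}
V_1=[(p_{22},\,-p_{21}-\bar H)],\qquad V_2=[(b-\bar q_{11},\,-\bar q_{12})],
\end{equation*}
so $V_1+V_2=2[w]-dn$. The identity $D^2=-i\rho$ and the Ricci identity give, respectively,
\begin{align*}
\dv V_1&=4|w|^2-4|p|^2+n^2+2n\rho_2,\\
\dv V_2&=4|b|^2-4\bar q_{ij}q_{ji}-\Ric(\nu,\bar\nu)+i\rho(\nu,\bar\nu)=4|w|^2-4|q|^2-4n\rho_1.
\end{align*}
Substituting these in (\ref{eq:ndiv}) yields (\ref{eq:nheat}).
\end{proof}

Evolution equations for $|N|^2$ appear in \cite{ST,Kel}, and the identity for $V_1$ is a form of Sekigawa's formula \cite{Sek}. The advantage of having both (\ref{eq:ndiv}) and (\ref{eq:nheat}) is that their average with weights $\frac23$ and $\frac13$ involves $\rho^{1,1}$ only through its trace:
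\begin{equation}\label{eq:key}
\dot n=\tfrac13\dv[u+4w]-\Gamma-\tfrac53n^2-\tfrac23nS.
\end{equation}
Here, by (\ref{eq:kato}),
\begin{equation}\label{eq:Gamma}
\Gamma:=\tfrac43(|p|^2+|q|^2)+\tfrac{16}3|w|^2\ge\tfrac89\left(|u|^2-u\cdot w+7|w|^2\right).
\end{equation}

\subsection{The heat kernel}
We assume $T<\infty$ until the main theorems are proved. Constants $C,c>0$ may depend on the solution, but not on the points or times under consideration.

Fix $t_0$ and put $\tau=t_0-t$. Let $d\mu_t=(4\pi\tau)^{-2}e^{-f}dV$ be probability measures whose density solves the conjugate heat equation, so that $\frac d{dt}\int h\,d\mu=\int\Box h\,d\mu$ for all $h$. Unless stated otherwise, the density is the heat kernel based at a point $(x,t_0)$ with $t_0<T$. In that case
\begin{equation}\label{eq:duhamel}
h(x,t_0)=\int h\,d\mu_{t_1}+\int_{t_1}^{t_0}\!\!\int\Box h\,d\mu\,dt.
\end{equation}
Call a function $U\ge0$ \emph{Kato} if $\int_{t_1}^{t_0}\!\int U\,d\mu\,dt\to0$ as $t_0-t_1\to0$, uniformly in $(x,t_0)$. The following is Khasminskii's lemma.

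\begin{lem}\label{lem:khas}
If $U$ is Kato, $h\ge0$ and $\Box h\le U(1+h)$, then $h$ is bounded on $X\times[0,T)$.
\end{lem}

\begin{proof}
By (\ref{eq:duhamel}), $\max(1+h)$ at most doubles on time intervals of some fixed length.
\end{proof}

Set $E=\Ric+\nabla^2f-g/2\tau$, and consider Perelman's functionals
\begin{equation*}
\mathcal F=\int(s+|\nabla f|^2)\,d\mu,\qquad \mathcal W=\tau\mathcal F+\int(f-4)\,d\mu.
\end{equation*}
His first variation formulas \cite{Per} and the variation formula for $s$, applied to (\ref{eq:Q}), give
\begin{align}
\tfrac d{dt}\mathcal W&=\tau\int\left(2|E|^2-\langle Q,E\rangle\right)d\mu,\label{eq:W}\\
\tfrac d{dt}\mathcal F&\ge\int\left(|\Ric+\nabla^2f|^2-2n^2\right)d\mu,\label{eq:F}\\
\tfrac d{dt}\int s\,d\mu&\ge\int\left(|\Ric|^2-2n^2-C\sqrt{nG}\,|\nabla f|\right)d\mu.\label{eq:s}
\end{align}
In the last line the term $\dv(\dv Q-d\tr Q)$ has been integrated by parts. If $\int n^2d\mu\le C\tau^{-2}$, then (\ref{eq:F}) gives $\dot{\mathcal F}\ge\frac14\mathcal F^2-C\tau^{-2}$. Since $\mathcal F$ cannot blow up before $t_0$, this implies
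\begin{equation}\label{eq:riccati}
\mathcal F\le C/\tau.
\end{equation}

\section{Bounding the Nijenhuis tensor}\label{sect:N}

\subsection{A monotone entropy}

\begin{prop}\label{prop:entropy}
Suppose $S\ge-\frac1{6(T-t)}$ on $[0,T)$. Then $\mathcal W-\frac52\tau\int n\,d\mu$ is nondecreasing along every positive conjugate heat flow with $t_0\le T$. For the heat kernel,
\begin{equation}\label{eq:subcrit}
\|n\|_{L^{5/2}(\mu_t)}\le C\tau^{-\beta},\qquad\beta=\tfrac{44}{45}.
\end{equation}
In particular, $n$ is Kato.
\end{prop}

\begin{proof}
Define $y\in\C^2$ by $\sqrt n\,df=2\Re(y_i\eta_i)$, so that $n|\nabla f|^2=4|y|^2$. Equation (\ref{eq:key}) and integration by parts give
\begin{align*}
-\tfrac d{dt}\int n\,d\mu&=\int\left(\Gamma+\tfrac83\,y\cdot(u-2w)+\tfrac53n^2+\tfrac23nS\right)d\mu,\\
0&=\int\left(4|y|^2-4\,y\cdot u-n\Delta f\right)d\mu.
\end{align*}
Add $\frac25$ of the second line to the first and substitute $\Delta f=\tr E-S+2n+2/\tau$. By (\ref{eq:Gamma}), the terms quadratic in $p,q,y$ add up to at least
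\begin{equation*}
\tfrac85\left|y+\tfrac13u-\tfrac53w\right|^2+\tfrac8{45}\left(4|u|^2+5\,u\cdot w+10|w|^2\right).
\end{equation*}
If their sum vanishes, then $u=w=y=0$ and hence $\Gamma=0$. The sum is therefore positive definite. The remaining terms are $\frac{13}{15}n^2-\frac25n\tr E+\frac{16}{15}nS-\frac4{5\tau}n$. Since $S\ge-1/6\tau$, we obtain
\begin{equation}\label{eq:coercive}
-\tfrac d{dt}\int n\,d\mu\ge\int\left(c\,(|p|^2+|q|^2+|y|^2)+\tfrac{13}{15}n^2-\tfrac25n\tr E-\tfrac n\tau\right)d\mu.
\end{equation}
Combining this with (\ref{eq:W}) and using $|Q+ng|=2n$,
\begin{equation*}
\tfrac d{dt}\left(\mathcal W-\tfrac52\tau\int n\,d\mu\right)\ge\tau\int\left(2|E|^2-2n|E|+\tfrac{13}6n^2\right)d\mu\ge0.
\end{equation*}

At time $0$ the monotone quantity is bounded below, uniformly for $\tau\le T$. As $s\le S$, we deduce that for $0<\sigma\le T-t$ and $\int\psi^2dV=1$,
\begin{equation}\label{eq:logsob}
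\int\psi^2\log\psi^2\,dV\le\sigma\int\left(4|\nabla\psi|^2+S\psi^2\right)dV-2\log\sigma+C
\end{equation}
at time $t$. We convert this into a heat kernel bound by Davies' method \cite{Dav}. Let $h>0$ solve $\Box h=0$ on $[t_1,t_0]$. Put $\ell=t_0-t_1$ and $\theta=\tau/\ell$, and let $\psi^2$ be $h^{1/\theta}$ normalized to have integral one. Then
\begin{multline*}
\tfrac d{dt}\log\|h\|_{L^{1/\theta}}=\tfrac1\ell\int\psi^2\log\psi^2\,dV\\
-\theta(1-\theta)\int\left(4|\nabla\psi|^2+S\psi^2\right)dV-\theta^2\int S\psi^2\,dV.
\end{multline*}
The last term is at most $1/6\ell$. Applying (\ref{eq:logsob}) with $\sigma=\ell\theta(1-\theta)$ and integrating in $t$ gives $\|h(t_0)\|_{L^\infty}\le C\ell^{-2}\|h(t_1)\|_{L^1}$. Thus $d\mu\le C\tau^{-2}dV$.

On the other hand, (\ref{eq:key}) gives
\begin{equation*}
\tfrac25\tfrac d{dt}\int n^{5/2}dV\le-\int n^{3/2}\left(2|u|^2+8\,u\cdot w+\Gamma\right)dV-\tfrac{16}{15}\int Sn^{5/2}dV.
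\end{equation*}
The bracket is at least $\frac19(26|u|^2+64\,u\cdot w+56|w|^2)$, which is nonnegative. Hence $\int n^{5/2}dV\le C(T-t)^{-4/9}$, and so $\int n^{5/2}d\mu\le C\tau^{-22/9}$. This is (\ref{eq:subcrit}).
\end{proof}

\subsection{Bounded scalar curvature}

\begin{prop}\label{prop:scalar}
If $S$ is bounded below and $s$ is bounded above, then $n$ is bounded.
\end{prop}

\begin{proof}
After moving the initial time towards $T$, Proposition \ref{prop:entropy} applies. Let $\iint$ denote integration against $d\mu\,dt$ over an interval $[t_0-2r,t_0-r]\subset[0,t_0]$. By (\ref{eq:subcrit}) and (\ref{eq:riccati}),
\begin{equation*}
-C\tau^{-\beta}\le\int s\,d\mu\le\mathcal F\le C/\tau.
\end{equation*}
So (\ref{eq:F}) gives $\iint|E|^2\le C/r$. Since $\iint n^2\le Cr^{1-2\beta}$, it follows that $\iint n|E|\le Cr^{-\beta}$. Integrating (\ref{eq:coercive}) now gives
\begin{equation*}
\iint\left(G+n|\nabla f|^2\right)\le Cr^{-\beta}.
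\end{equation*}
By (\ref{eq:s}), the upper bound on $s$ and (\ref{eq:compare}), we get $\iint|\rho|^2\le Cr^{-\beta}$. Therefore $\iint|\rho|\le Cr^{(1-\beta)/2}$. Summing over dyadic values of $r$ shows that $|\rho|$ is Kato. Since $\Box n\le4|\rho|n$ by (\ref{eq:nheat}), Lemma \ref{lem:khas} applies.
\end{proof}

\subsection{The monotone case}
For K\"ahler-Ricci flow in the canonical class, one bounds the scalar curvature by first bounding the gradient of the Ricci potential. There is no such potential here, but a suitable primitive of $\rho$ serves the same purpose.

\begin{prop}\label{prop:monotone}
Suppose that $n$ is Kato and that $[\rho]-\kappa[\Omega_T]$ vanishes on $\pi_2(X)$ for some $\kappa\in\R$. Then $n$ is bounded, and for every heat kernel
\begin{equation}\label{eq:K}
\int_0^{t_0}\!\!\int\left(|\rho|^2+G\right)d\mu\,dt\le C.
\end{equation}
\end{prop}

\begin{proof}
We first construct a controlled representative of $[\rho]-\kappa[\Omega_T]$. If this class is zero, one may take $\chi,\zeta,Z_1,Z_2$ below to be zero.

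At time $0$, choose an equivariant partition of unity $(\phi_\gamma)_{\gamma\in\pi_1(X)}$ on the universal cover, with $|\nabla^j\phi_\gamma|\le C_j\phi_\gamma$ and with $\phi_\gamma$ comparable to $\exp(-A\dist(\cdot,\gamma x_0))$ for a large constant $A$. Extend it in time by $\Box\phi_\gamma=0$. On compact time intervals these properties persist, by the maximum principle and Schauder estimates. The sums below may therefore be differentiated term by term. The functions
\begin{equation*}
\Phi=\sum|\nabla\phi_\gamma|^2/\phi_\gamma,\qquad Z_1=\sum|\nabla\phi_\gamma|^2,\qquad Z_2=\sum|\nabla^2\phi_\gamma|^2
\end{equation*}
descend to $X$. Bochner's formula and (\ref{eq:Q}) give
\begin{equation*}
\Box\Phi\le2n\Phi,\qquad\Box Z_1\le-2Z_2+2nZ_1.
\end{equation*}
By Lemma \ref{lem:khas}, $\Phi$ and $Z_1$ are bounded.

This has two consequences. Since $\Box\sum\phi_\gamma\log\phi_\gamma=-\Phi$, the sum $\sum\phi_\gamma\log\phi_\gamma$ is bounded below. So there is $\delta>0$ with $\max_\gamma\phi_\gamma\ge2\delta$ at all points and times. Next, let $m$ be a bounded function on $\pi_1(X)$ which is 1-Lipschitz for a fixed word metric. Its variance $\Theta=\sum m(\gamma)^2\phi_\gamma-(\sum m(\gamma)\phi_\gamma)^2$ satisfies
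\begin{equation*}
\Box\Theta=2\left|\sum m(\gamma)\nabla\phi_\gamma\right|^2\le2\Phi\Theta.
\end{equation*}
Hence $\Theta\le C$, independently of $m$. Taking $m$ to be a truncated distance function, we see that the set $\{\gamma:\phi_\gamma\ge\delta\}$ has uniformly bounded diameter.

Fix a smooth $\vartheta\ge0$ which vanishes on $[0,\delta]$ and equals $1$ on $[2\delta,1]$, and put $\psi_\gamma=\vartheta(\phi_\gamma)/\sum_{\gamma'}\vartheta(\phi_{\gamma'})$. By Hopf's theorem, a class vanishing on $\pi_2(X)$ comes from $H^2(\pi_1(X);\R)$. So there is a homogeneous group cocycle $z$ such that
\begin{equation*}
\chi=\sum z(\gamma_0,\gamma_1,\gamma_2)\,\psi_{\gamma_0}\,d\psi_{\gamma_1}\wedge d\psi_{\gamma_2}
\end{equation*}
descends to a closed form on $X$ representing $[\rho]-\kappa[\Omega_T]$. The same formula defines a closed form on space-time. If $\zeta$ is its contraction with $\partial_t$, then $\dot\chi=d\zeta$. At each point the sum has boundedly many nonzero terms, and only finitely many values of $z$ ever occur. Hence
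\begin{equation*}
|\chi|\le C,\qquad|\nabla\chi|+|\zeta|\le C(1+\sqrt{Z_2}).
\end{equation*}

Put $e(t)=1+2\kappa(T-t)$. Moving the initial time, we may assume $\frac12\le e\le2$. The form $\varpi=e\rho-\kappa\Omega-\chi$ is exact, and (\ref{eq:alphadot}) gives
\begin{equation*}
\dot\varpi=d(e\dot\alpha-\zeta)=d(-d^*\varpi+eV-d^*\chi-\zeta).
\end{equation*}
Choose a primitive $\xi$ of $\varpi$ at the initial time and solve
\begin{equation*}
\dot\xi=-(dd^*+d^*d)\xi+eV-d^*\chi-\zeta.
\end{equation*}
By uniqueness for the heat equation on 2-forms, $d\xi=\varpi$ at all times. Thus $|\nabla\xi|^2\ge c|\rho|^2-C$. The Ricci terms cancel in the evolution of $|\xi|^2$, and we find
\begin{equation*}
\Box|\xi|^2\le-c|\rho|^2+C+2n|\xi|^2+C|\xi|\left(1+\sqrt{nG}+\sqrt{Z_2}\right).
\end{equation*}
Also $\Box n\le-\frac12G+8|\rho|^2$, by (\ref{eq:nheat}) and $G\ge n^2$. For a large constant $\lambda$, the function $h=n+\lambda|\xi|^2+Z_1$ therefore satisfies
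\begin{equation*}
\Box h\le-\tfrac14G-|\rho|^2+C(1+n)(1+h).
\end{equation*}
Lemma \ref{lem:khas} bounds $h$, and then (\ref{eq:duhamel}) gives (\ref{eq:K}).
\end{proof}

\section{The self-dual curvature}\label{sect:plus}

Define
\begin{equation*}
P(t)=\max\Big\{3+8/T,\ \sup_{X\times[0,t]}\left(|\Rm|+|\nabla J|^2+|\nabla^2J|\right)\Big\}.
\end{equation*}
We use two results of Streets--Tian \cite{ST}; see also \cite{Dai}. The first is that $P(t)\to\infty$ as $t\to T$. The second is the smoothing estimate: if $|\Rm|+|\nabla J|^2+|\nabla^2J|\le1$ on a time interval of length one, then at its end every covariant derivative of $\Rm$ and $J$ is bounded by a universal constant. Interior estimates for linear parabolic systems are thus available at the scale $P^{-1/2}$.

\begin{prop}\label{prop:plus}
Suppose that $n$ is bounded, and that either $s$ is bounded or (\ref{eq:K}) holds. Then $|\cR_+|\le C\log P(t)$ on $X\times[0,t]$ for all $t<T$.
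\end{prop}

\begin{proof}
Write $P=P(t)$. Let the maximum $L$ of $|\cR_+|$ on $X\times[0,t]$ be attained at $(x,t_0)$. We may assume $t_0\ge T/2$ and $L\ge1$. For the heat kernel based at this point, put
\begin{equation*}
K=\int_0^{t_0}\!\!\int(|\rho|^2+G)\,d\mu\,dt,\qquad I=\int_0^{t_0}\!\!\int\sqrt G\,|\nabla f|\,d\mu\,dt.
\end{equation*}
By (\ref{eq:riccati}) we have $\int|\nabla f|^2d\mu\le C/\tau+\int|s|\,d\mu$. Under either hypothesis, the time integral of the last term is bounded. For $\tau\le1/P$ we have $|s|\le C/\tau$, and the linear equation for $\nu$ gives $G\le CP$. This range of $\tau$ therefore contributes at most $C$ to $I$. Using Cauchy-Schwarz on the remaining range,
\begin{equation*}
I\le C+C\sqrt{K\log P}.
\end{equation*}
If $s$ is bounded, then (\ref{eq:nheat}), (\ref{eq:s}) and (\ref{eq:compare}) give $K\le C(1+\sqrt K+I)$. Under either hypothesis, it follows that $K+I\le C\log P$.

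By Hamilton's equation for $\cR_+$ \cite{Ham} and (\ref{eq:Q}), in an evolving orthonormal frame
\begin{equation}\label{eq:Rplus}
\Box\cR_+=\cR_+*\cR_++\Ric*\Ric+Q*\cR_++Q*\Ric+\mathcal A(\nabla^2Q).
\end{equation}
Here $*$ denotes a universal bilinear pairing and $\mathcal A$ a universal linear map. There is no term $Q*W^-$, because $\mathrm{Sym}^2\R^4\otimes\mathrm{Sym}^2_0\Lambda^-$ and $\mathrm{Sym}^2\Lambda^+$ have no irreducible $\mathrm{SO}(4)$-summand in common. Integrating the last term by parts and using (\ref{eq:compare}),
\begin{multline*}
\tfrac d{dt}\int|\cR_+|^2d\mu\le\int\Big(-2|\nabla\cR_+|^2+CL(|\rho|^2+G)\\
+C\sqrt G\,\big(|\nabla\cR_+|+L|\nabla f|\big)\Big)d\mu.
\end{multline*}
Hence $L^2\le C+CL(K+I)$, as required.
\end{proof}

\section{Periods of bubbles}\label{sect:periods}

\begin{prop}\label{prop:periods}
If $T<\infty$, it is impossible that $n$ is bounded and $|\cR_+|\le C\log P(t)$ on $X\times[0,t]$ for all $t<T$.
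\end{prop}

We assume both bounds and work towards a contradiction.

\subsection{Rescaling}
Let $t_*$ be the first time at which $P$ takes a given large value $P_*$. Rescale the flow parabolically by $P_*$, move $t_*$ to time $0$, and put
\begin{equation*}
\eps^2=P_*^{-1}\log P_*.
\end{equation*}
We work on the rescaled interval $[-\eps^{-2},0]$, whose original length is $1/\log P_*$. All statements are for $P_*$ sufficiently large, and constants are independent of $P_*$.

On this interval, and on a slightly longer one, $|\Rm|\le1$, all derivatives of $\Rm$ and $J$ are bounded, and $n+|\cR_+|\le C\eps^2$. We claim that
\begin{equation}\label{eq:small}
|\hn^j\nu|+|\nabla^j\rho|+|\nabla^j\dot g|+|\nabla^j\dot\alpha|\le C_j\eps\quad(j\ge0),\qquad|\dot\alpha|+|\Xi|\le C\eps^2.
\end{equation}
The bounds for $\nu$ follow from its linear equation. Integrating the evolution equation of $s$ against a cutoff function shows that $\Ric$, and hence $\rho$, is $O(\eps)$ in $L^2$ on unit parabolic balls; compare \cite{Wang}. The equation $\dot\rho=-(dd^*+d^*d)\rho+dV$ then gives the bounds for $\rho$. Those for $\dot g$ and $\dot\alpha$ follow from (\ref{eq:curv}), (\ref{eq:Q}) and (\ref{eq:alphadot}). The right side of (\ref{eq:Rplus}) is now $O(\eps^2)$, so $|\nabla\cR_+|\le C\eps^2$. Since $\dot\alpha=2*d\rho^++V$ and $\rho^+=\cR_+(\Omega)-\frac n2\Omega$, we get $|\dot\alpha|\le C\eps^2$. Finally, $|\Xi|\le C|\cR_+|$.

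Because $Q$ is bounded on the original flow, (\ref{eq:W}) gives a uniform lower bound for $\mathcal W$ at all times, over all probability measures and all $\tau\le1$. This observation is due to G.~Chen \cite{Chen}. Perelman's argument, in the form of \cite[\S8.3]{Top}, then gives $\kappa_0>0$ such that $\operatorname{vol}B(x,r)\ge\kappa_0r^4$ whenever $r\le1$ and $|s|\le r^{-2}$ on the ball. After rescaling, the volume bound holds for all $r\le c/\eps$.

\subsection{The limit spaces}
A \emph{model} is a complete pointed Ricci-flat K\"ahler surface $Y$ with $|\Rm|\le1$ and $\operatorname{vol}B(x,r)\ge\kappa_0r^4$ for all $x$ and $r$. The set of models is compact for pointed smooth convergence. By the estimates above, any sequence of pointed rescaled time slices with $P_*\to\infty$ subconverges to a model. The bundles $\cL$, with their metrics $g+\alpha^2$, converge as well.

A model has finite fundamental group by volume comparison, and its connection $\alpha$ is flat. Each leaf $\widehat Y\subset\cL$ of the foliation $\alpha=0$ is therefore a finite cover of $Y$, made hyperk\"ahler by $\Omega$ and $\Psi$. It is ALE by \cite{CN,BKN}. For a map $v:S^2\to\cL$, over either a model or a time slice, define the \emph{period}
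\begin{equation*}
\Pi(v)=\left(\Big|\int v^*\Omega\Big|^2+\Big|\int v^*\Psi\Big|^2\right)^{1/2}.
\end{equation*}
A \emph{root} is a class of square $-2$ in $H_2(\widehat Y;\mathbb Z)$. We need the following consequences of Kronheimer's classification \cite{Kr1,Kr2}; see also \cite[Remark 2.15]{DPW}.
\begin{enumerate}
\item $\widehat Y$ is simply connected, its intersection form is negative definite, and it has a root if and only if it is not flat.
\item Each root is represented by a union of embedded $(-2)$-spheres, with positive multiplicities, all holomorphic for one complex structure in the hyperk\"ahler family.
\end{enumerate}
In (2) the period of the root is the total area. A root of least period, which we call \emph{minimal}, is thus represented by a single embedded holomorphic sphere.

Suppose that a sequence of models or of rescaled time slices converges to $Y$. A smooth embedding $v:S^2\to\widehat Y$ can be \emph{transplanted} to the sequence as follows. Project it to $Y$ and move it by the diffeomorphisms which define the convergence. The pulled-back circle bundle has curvature $O(\eps)$, so it has degree zero. Choose a lift $v_k$ to $\cL$ with $v_k^*\alpha$ coclosed. Elliptic estimates on $S^2$ give $\|v_k^*\alpha\|_{C^1}\le C\eps$, with $C$ depending only on $\|dv\|_{C^2}$. For a sequence of models, $v_k^*\alpha=0$. After constant rotations of the fibres, $v_k\to v$ in $C^2$.

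\begin{lem}\label{lem:uniform}
For each $a>0$ there is $\Lambda_0$ such that, in any model, a minimal root of period at most $a$ is represented by an embedding $v:S^2\to\widehat Y$ with
\begin{equation*}
\|dv\|_{C^2}\le\Lambda_0,\qquad\dist_{\cL}(v(x),v(x'))\ge|x-x'|/\Lambda_0.
\end{equation*}
\end{lem}

\begin{proof}
Take any sequence of such roots, represent them by holomorphic spheres, and base the models on these spheres. A subsequence of the models converges to a model $Y$. The leaves converge to a cover of a leaf $\widehat Y$, hence to $\widehat Y$ itself by (1). The spheres have bounded area, so they have bounded diameter by monotonicity. They subconverge in Gromov's sense to a stable map which is holomorphic for some complex structure in the family.

By adjunction and negative definiteness, the image of a nonconstant component is an embedded $(-2)$-sphere. Its transplants represent roots whose periods tend to its area. By minimality, it accounts for all of the area. There is therefore no bubbling and no multiple covering, and after reparametrization the spheres converge smoothly to an embedding. The lemma follows.
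\end{proof}

The models with $|\Rm|=1$ at the base point form a compact set, and each has a root. By transplanting, there is a number $a$ such that each has a root of period at most $a-2$. We fix this $a$.

\begin{definition}
A \emph{$\Lambda$-sphere} in a rescaled time slice is a smooth map $v:S^2\to\cL$ with
\begin{equation*}
\|dv\|_{C^1}\le\Lambda,\qquad\dist_{\cL}(v(x),v(x'))\ge|x-x'|/\Lambda,\qquad|v^*\alpha|\le\Lambda\eps,
\end{equation*}
whose projection to $X$ is an immersion with normal Euler number $-2$.
\end{definition}

Fix $\Lambda$ so large that the transplants of the embeddings in Lemma \ref{lem:uniform} are eventually $\Lambda$-spheres. Conversely, for any fixed $\Lambda'$, a sequence of $\Lambda'$-spheres with $P_*\to\infty$ subconverges in $C^1$ to an embedded sphere in a leaf of a model. The limit has normal Euler number $-2$, so it represents a root.

\subsection{Following a sphere backwards}
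Write $\Pi_t$ for the period at rescaled time $t$.

\begin{lem}\label{lem:step}
There is $C_*\ge1$ with the following property. Let $t$ and $t'=t-1/\eps$ lie in $[-\eps^{-2},0]$, and let $v$ be a $\Lambda$-sphere at time $t$ with $\Pi_t(v)\le a$. Then there is a $\Lambda$-sphere $v'$ at time $t'$ with $\Pi_{t'}(v')\le\Pi_t(v)+C_*\eps$.
\end{lem}

\begin{proof}
By (\ref{eq:small}), the metrics on $\cL$ at times in $[t',t]$ are uniformly equivalent, their connections differ by bounded amounts, and $\alpha$ changes by $O(\eps)$. So $v$ is a $\Lambda'$-sphere throughout this interval, for a fixed $\Lambda'$. Since $\dot\Omega=-2\,d\alpha$ on $\cL$, the integral of $v^*\Omega$ is constant. By (\ref{eq:Psidot}) and Stokes' theorem,
\begin{equation*}
\tfrac d{dt}\int v^*\Psi=\int v^*(-2\alpha\wedge\nu+\Xi)=O(\eps^2).
\end{equation*}
Therefore $\Pi_{t'}(v)\le\Pi_t(v)+C\eps$.

It remains to improve $\Lambda'$ to $\Lambda$ at a cost of $O(\eps)$. If this is impossible, there is a sequence of examples $v_k$ with $P_*\to\infty$ in which every $\Lambda$-sphere at time $t'$ has period greater than $\Pi_{t'}(v_k)+k\eps$. Pass to a limit of the slices at time $t'$, based on the spheres. The $v_k$ converge to a representative of a root $\sigma$ of period at most $a$. Choose a minimal root $\sigma'$, taking $\sigma'=\sigma$ if $\sigma$ is minimal. Transplant its representative from Lemma \ref{lem:uniform} to obtain $\Lambda$-spheres $v_k'$.

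If $\sigma$ is not minimal, then $\Pi_{t'}(v_k')<\Pi_{t'}(v_k)$ for large $k$, a contradiction. If $\sigma'=\sigma$, the two limiting spheres are homotopic in $\widehat Y$, by (1) and the Hurewicz theorem. The projections of $v_k$ and $v_k'$ to $X$ are then joined by homotopies whose derivatives are bounded independently of $k$. Lift these homotopies to $\cL$ by parallel transport, starting from $v_k$. As $\rho=O(\eps)$, the pullback of $\alpha$ to $S^2\times[0,1]$ is $O(\eps)$. In particular, the far end differs from $v_k'$ by a phase which is constant up to $O(\eps)$. Now $d\Omega=0$, and $d\Psi=i\alpha\wedge\Psi+\nu\wedge\Omega$ pulls back to a form of size $O(\eps)$. Stokes' theorem gives $|\Pi_{t'}(v_k')-\Pi_{t'}(v_k)|\le C\eps$ with $C$ independent of $k$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periods}]
Base the slice at rescaled time $0$ at a point realizing $P_*$. By (\ref{eq:small}), every limit of such slices has $|\Rm|=1$ at the base point. So for large $P_*$ there is a $\Lambda$-sphere at time $0$ with period at most $a-1$. We may apply Lemma \ref{lem:step} a total of $\lfloor1/(C_*\eps)\rfloor$ times before the period can exceed $a$. This produces a $\Lambda$-sphere at a time no later than $-1/(2C_*\eps^2)$.

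There is $c_0\in(0,1)$ such that, for large $P_*$, any slice containing a $\Lambda$-sphere has $\max|\Rm|\ge c_0$. Otherwise some flat model would have a root. Returning to the original scale, we conclude that
\begin{equation*}
P\left(t_*-\frac1{2C_*\log P_*}\right)\ge c_0P_*.
\end{equation*}
Let $t_k$ be the first time at which $P=(2/c_0)^k$. The last inequality gives $t_k-t_{k-1}\ge c/k$ for large $k$. The harmonic series diverges, contradicting $T<\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose $S$ is bounded below and $s$ is bounded above. Proposition \ref{prop:scalar} bounds $n$, and hence $s=S-2n$. Propositions \ref{prop:plus} and \ref{prop:periods} now contradict each other. The final assertion follows from $s\le S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If the first conclusion in (\ref{eq:blowup}) fails, then Proposition \ref{prop:entropy} applies after moving the initial time, and $n$ is Kato. If the second fails, then $n$ is Kato because the $\mu_t$ are probability measures. In both cases Proposition \ref{prop:monotone} supplies the hypotheses of Proposition \ref{prop:plus}, and we contradict Proposition \ref{prop:periods}.
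\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Suppose $T<T^*$, so that $[\Omega_T]^2>0$. If $c_1\in\R[\Omega_0]$, then $[\Omega_T]$ spans the line $\R[\Omega_0]$. If $c_1$ vanishes on $\pi_2(X)$, we take the multiple to be zero. For an $S^2$-bundle over a surface of positive genus, the spherical classes are multiples of the fibre, and $[\Omega_T]^2>0$ forces $[\Omega_T]$ to be nonzero on the fibre. In each case Theorem \ref{thm:B} applies and contradicts the assumed bound.
\end{proof}

\begin{remark}[General classes]
The hypothesis on $c_1$ is used only in Proposition \ref{prop:monotone}. It cannot be dropped from Theorem \ref{thm:B}, since K\"ahler-Ricci flow contracts exceptional curves with $N=0$. We do not know whether it can be replaced by the assumption $T<T^*$.
\end{remark}

\subsection{An example}\label{sect:example}
Let $X=\Sigma\times\mathbb T^2$, where $\Sigma$ is a closed oriented surface. Consider any almost-K\"ahler structure invariant under the translations of $\mathbb T^2$ and under the involution $-1$ of $\mathbb T^2$. The conformal structures of the fibres define an arbitrary smooth map from $\Sigma$ to the hyperbolic plane, and $J$ is integrable only when this map is holomorphic. Ball's static solutions \cite{Ball} have the same symmetry locally.

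The flow preserves the symmetry, by uniqueness. Each point of $X$ is fixed by an involution which acts as $+1$ on $T\Sigma$ and as $-1$ on the fibre. This involution reverses $\Psi$, so it reverses $\nu$, and therefore $\nu$ points along the fibre. The restriction of $\rho$ to a fibre is translation invariant and has integral zero, so it vanishes. Thus $n\rho_1=0$, and (\ref{eq:nheat}) gives $\Box n\le-n^2$. It follows that $n$ is bounded and that $n\le1/t$. By Corollary \ref{cor:C}, $T=T^*$ for all of these initial data. In particular, the flow exists for all time when $\Sigma$ has positive genus.

\end{document}
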